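\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ECTL}{\mathsf{ECTL}^*}
\newcommand{\CTLs}{\mathsf{CTL}^*}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\fg}{\mathsf{fg}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Off}{\mathcal{O}}
\newcommand{\inc}{\mathrel{\bot}}

\begin{document}

\title{Satisfiability of $\ECTL$ with constraints over arbitrary classes of semi-linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Satisfiability of $\ECTL$ with constraints is known to be decidable over the
class of all semi-linear orders, over ordinal trees, over trees of a fixed
height, and over the infinite order tree. We show that it is decidable over
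\emph{every} class of semi-linear orders, even in the presence of finitely many
arbitrary unary predicates. No definability or computability assumption on the
class is needed. If path properties are given by automata, the problem is
\textsc{2ExpTime}-complete for every nonempty class. This confirms and extends a
conjecture of Carapelle, Feng, Kartzow and Lohrey. The proof constructs a tree
automaton of exponential size that recognizes solvability of constraint systems
correctly on all regular inputs.
\end{abstract}

\section{Introduction}

The logics $\LTL$, $\CTLs$ and $\ECTL$ describe Kripke structures whose nodes
carry finitely many propositions. In order to reason about data, one also
attaches to every node some values from a relational structure, the
\emph{concrete domain}, and lets formulas compare the values at nearby nodes. A
model then imposes an infinite system of constraints on its values. Whether this
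system has a solution depends on global features of the domain. For instance,
the values along a path can decrease forever in $\Z$, but not in $\N$.

Carapelle, Kartzow and Lohrey \cite{CKL} proved that satisfiability of $\ECTL$
with constraints over $\Z$ is decidable. Their method requires that the
existence of a homomorphism into the domain is definable in a suitable logic.
Carapelle, Feng, Kartzow and Lohrey \cite{CFKL} applied it to
\emph{semi-linear orders}, the partial orders in which the predecessors of each
element form a chain. They obtained decidability for three classes: all
semi-linear orders, all ordinal trees, and all trees of a fixed height. For the
first two they stated a triply exponential upper bound and conjectured a doubly
exponential one. They also proved that the method fails for the infinite order
tree $\N^*$.

That tree was later handled by Demri and Deters \cite{DD}, through a reduction
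to integer constraints, and for $\LTL$ independently by Kartzow and Weidner
\cite{KW}. Demri and Quaas proved that $\CTLs$ over $\Z$ is
\textsc{2ExpTime}-complete \cite{DQ} and also treated strings with the prefix
order \cite{DQstrings}. Toru\'nczyk and Zeume \cite{TZ} studied tree automata
over complete dense linear orders, and Michaliszyn \cite{Mich} recently settled
$\LTL$ over strings with the prefix and suffix orders. All these results concern
particular domains. The most general earlier result that we know is due to
Segoufin and Toru\'nczyk \cite{ST}. It covers automata on words over linear
orders with unary predicates, under computability assumptions on the order.

We show that for semi-linear orders the choice of the domain affects neither
decidability nor complexity.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any nonempty class of semi-linear orders, possibly expanded by
a fixed finite set of unary predicates.
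\begin{enumerate}[(1)]
\item Satisfiability of $\ECTL$ with constraints over $\Gamma$ is decidable.
\item It is \textsc{2ExpTime}-complete if path properties are given by
  alternating B\"uchi automata. The same holds for $\CTLs$.
\item Satisfiability of $\LTL$ with constraints over $\Gamma$ is
  \textsc{PSpace}-complete.
\end{enumerate}
\end{theorem}

Besides the classes of \cite{CFKL} and the tree $\N^*$, this covers every
single linear order or tree, the scattered orders, the trees with countably
many branches, and $\{0,1\}^*$ with the prefix order and membership tests for
finitely many arbitrary languages. Part (2) proves the conjecture of
\cite{CFKL}. Some convention on path properties is needed there, since with
$\MSO$-formulas the problem is non-elementary even without constraints.

Semi-linearity cannot be dropped. The crowns (partial orders of height one whose
comparability graph is a cycle) do not embed into one another, and a formula can
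ask for a copy of a given crown. Hence an undecidable set of crowns has an
undecidable satisfiability problem. Note also that the algorithm in
Theorem~\ref{thm:main} depends on finitely many finite objects associated with
$\Gamma$. We prove that they exist, but we do not compute them.

By the negative result of \cite{CFKL}, no finite automaton recognizes solvability
exactly. We only ask for an automaton that is exact on regular inputs. In the
next theorem, an \emph{instance} is a constraint system given by a tree
decomposition, and a \emph{test} is a parity tree automaton whose size is
exponential in the width of the decomposition (see Section~\ref{sec:tests}).

\begin{theorem}\label{thm:test}
For every class $\Gamma$ as above there is a test such that
\begin{enumerate}[(a)]
\item every instance with a solution in a member of $\Gamma$ is accepted, and
\item every accepted regular instance has a solution in a member of $\Gamma$.
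\end{enumerate}
\end{theorem}

The idea of such an approximation goes back to Demri and D'Souza \cite{DDS}.
It was carried over to branching time, for the integers, by Labai, Ortiz and
\v{S}imkus \cite{LOS} and in \cite{DQ}. Our Lemma~\ref{lem:height} is a version of
their pumping arguments, and our nestings resemble the trees of common prefixes
in \cite{DD,KW}. We use a well-quasi-ordering theorem of Corominas and
Thomass\'e and a definability theorem of Courcelle to replace $\Gamma$ by a
regular set of infinite terms. Such a set is built from finite terms by
substitution and by least and greatest fixed points. The main new step is to show
that tests exist for these fixed points, in particular for the least one.

Section~\ref{sec:prel} fixes notation and derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:test}. Sections~\ref{sec:subst}, \ref{sec:nu} and~\ref{sec:mu}
treat substitution, greatest fixed points and least fixed points.
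Section~\ref{sec:regular} deals with regular sets of terms, and
Section~\ref{sec:arbitrary} completes the proof.

\section{Preliminaries}\label{sec:prel}

A parity condition requires that the \emph{least} priority occurring infinitely
often is even. A labelled tree is \emph{regular} if it has finitely many
subtrees. We use standard facts on tree automata \cite{GTW}: their equivalence
with $\MSO$, positional determinacy of parity games, and Rabin's theorem that
an automaton which accepts some tree accepts a regular tree.

\subsection{Semi-Linear Orders and Terms}

We code unary predicates by a finite set of \emph{colours}. From now on an
\emph{order} is a semi-linear order in which every element has one colour. We
write $\inc$ for incomparability. \emph{Embeddings} preserve $<$, $\inc$ and the
colours. A subset $D$ of an order is a \emph{module} if every element outside $D$
is in the same relation ($<$, $>$ or $\inc$) to all elements of $D$.

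A \emph{term} is a finite or infinite tree with binary nodes $\bullet$, unary
nodes $\fg$, and leaves labelled by a colour or by the symbol $\Omega$. Its
\emph{value} $\val(t)$ is the following order on the coloured leaves. Let $x$ be
to the left of $y$. Then $x<y$ if there is no $\fg$ on the path from the last
common ancestor of $x$ and $y$ to $x$, and $x\inc y$ otherwise. A term without
$\fg$ is called \emph{linear}; its value is a linear order. An order is
\emph{regular} if it is the value of a regular term. We often write $t$ for
$\val(t)$. Up to mirror image, these are the terms of Courcelle \cite{Cou}.

\begin{theorem}[\cite{Cor,Tho}]\label{thm:wqo}
For a finite set of colours, the countable orders are well-quasi-ordered by
embeddability.
\end{theorem}

In the form we need, this follows from Thomass\'e's theorem that the countable
$N$-free partial orders labelled by a better-quasi-order are better-quasi-ordered;
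see also \cite[Section~1]{McKay}.

\begin{theorem}[\cite{Cou}]\label{thm:courcelle}
Every countable order is the value of a term. Every regular order is, up to
isomorphism, the only countable model of an $\MSO$-sentence that may use a
predicate for finiteness of sets.
\end{theorem}

This is proved in \cite{Cou} without colours. Colours $1,\dots,m$ are added as
follows. Let $T^+$ arise from $T$ by attaching $c$ new maximal immediate successors
to each element of colour $c$ and forgetting the colours. If $T$ is regular, so is
$T^+$. Moreover, $T^+$ determines $T$ and is first-order definable in $m+1$ copies
of $T$. So a sentence for $T^+$ translates into a sentence for $T$.

\subsection{Logics}

A \emph{constraint graph} over an order $T$ is a Kripke structure in which every
node has a successor, together with finitely many functions $f$ from its nodes to
$T$. On a path $u_0u_1\cdots$, an \emph{atomic constraint} at position $n$ has the
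form $f(u_{n+i})\circ g(u_{n+j})$ with ${\circ}\in\{<,\inc,=\}$, or it tests the
colour of $f(u_{n+i})$. The offsets $i,j$ are written in unary.

Formulas of $\ECTL$ are Boolean combinations of formulas
$\mathsf{E}\psi(\varphi_1,\dots,\varphi_m)$. Such a formula holds at a node if some
path from this node satisfies $\psi$. Here $\psi$ is an $\omega$-regular property
of the sequence of truth values of the propositions, the atomic constraints and
the formulas $\varphi_1,\dots,\varphi_m$. In \cite{CFKL}, $\psi$ is an
$\MSO$-formula. It can be translated effectively into an alternating B\"uchi
automaton, and we assume that this has been done. The translation of $\CTLs$ into
this syntax is polynomial. A formula is \emph{satisfiable over $\Gamma$} if it
holds at a node of a constraint graph over some member of $\Gamma$.

\subsection{Instances and Tests}\label{sec:tests}

A \emph{bag} is an order with universe $\{1,\dots,n\}$, $n\ge0$. An
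\emph{instance} labels every node $v\in\{0,1\}^*$ with a bag $B_v$. It also labels
every child $w$ of $v$ with an isomorphism between a substructure of $B_v$ and a
substructure of $B_w$. The sizes of the bags must be bounded; their maximum is the
\emph{width}. We identify elements along the isomorphisms and call the classes
\emph{vertices}. Thus a vertex occurs at a connected set of nodes, and
$B_v\cap B_w$ is the set of vertices \emph{shared} by $v$ and $w$. A
\emph{solution} in an order $T$ is a map from the vertices to $T$ that is an
embedding on every bag. If we specify bags only on a connected set of nodes, we
take its top node as the root and pad with empty bags.

A \emph{test} is a nondeterministic parity automaton on instances with a separate
finite set $Q_B$ of states for every bag $B$. A run assigns to $v$ a state from
$Q_{B_v}$. A transition relates the state at a node, the isomorphisms to its
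children, and the states at its children. We require that the states in $Q_B$ are
strings of length polynomial in $|B|$, that their priorities are polynomially
bounded in $|B|$, and that all components of the automaton are computable in
polynomial space. On instances of width $k$, a test is thus a finite automaton with
$2^{\mathrm{poly}(k)}$ states. It will be important that the bounds refer to the
current bag and not to the width.

All our tests are built in the following way. An \emph{annotation} attaches to
every node $v$ a string of length polynomial in $|B_v|$. A \emph{local condition}
concerns the root, or a node and its children. A \emph{detector} is a
nondeterministic parity automaton on annotated instances for which the number of
states available at $v$, and their priorities, are polynomial in $|B_v|$. It
\emph{fires} if it has an accepting run from an initial state at some node. Local
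conditions and detectors must be computable in polynomial space.

\begin{lemma}\label{lem:detector}
Given local conditions and finitely many detectors, there is a test that accepts
exactly those instances that have an annotation which satisfies the conditions and
on which no detector fires. An accepted regular instance has a regular such
annotation.
\end{lemma}

\begin{proof}
We may assume that there is only one detector. It does not fire iff the opponent
in its acceptance game has a positional strategy that wins from all initial
positions. Such a strategy selects a child for every node and every applicable
transition. The test guesses the annotation and, in each of its transitions, the
strategy at the current node. This yields, for every edge of the tree, a relation
between detector states.

It remains to check that no branch carries an infinite sequence of related states
that starts in an initial state and satisfies the parity condition. A B\"uchi word
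automaton finds such a sequence by guessing its start and its least recurring
priority. It needs polynomially many states in $|B_v|$ at node $v$. We determinize
it by Piterman's construction \cite{Pit}, complement it, and run it on all
branches. The Safra tree at $v$ involves only the states available at $v$, so it
has polynomial size. Its nodes are named $1,\dots,m$. Before complementing, we
replace every priority larger than $2m+1$ by $2m+1$. This does not change the
language, because the least recurring priority of an accepting run is at most twice
the name of a node that eventually persists.

The last claim follows from Rabin's theorem. \qed
\end{proof}

We will often derive further instances from an annotation, with bags of size at
most $|B_v|$ and with polynomially many of them present at $v$.
Lemma~\ref{lem:detector} allows us to require that given tests accept all of them:
the runs become part of the annotation, and a detector looks for a rejecting branch.
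Tests are also closed under finite unions.

\subsection{Constraint $\ECTL$ and Tests}

\begin{proof}[of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:test}]
Let $\varphi$ have the set $F$ of function symbols and largest offset $d$, and let
$k=|F|(d+1)$. By unravelling a model and keeping only witnessing paths, we may
restrict attention to countable tree-shaped constraint graphs (cf.~\cite{CKL}). We
code such a tree in $\{0,1\}^*$. If a node has code $v$, its successors, listed with
repetitions if necessary, have the codes $v1^i0$ for $i\ge0$.

The bag at the code $v$ of a node $u$ consists of the values at $u$ and at its $d$
nearest ancestors. We also record the propositions of $u$, and we give the
\emph{name} $(f,j)$ to the value of $f$ at the $j$-th ancestor (at the root, if there
is no such ancestor). The nodes $v1^i$ carry copies of this label, joined by the
identity. The isomorphism to $v1^i0$ maps the element named $(f,j)$ to the element
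named $(f,j+1)$, for $j<d$. We obtain a \emph{named instance} of width at most $k$
that has a solution. Conversely, a solution of any named instance of this form
defines a constraint graph, in which $f$ is the image of the element named $(f,0)$.
In both directions, the truth of an atomic constraint at position $n$ of a path can
be read off the label at position $n+d$.

Turn every path automaton in $\varphi$ into a nondeterministic B\"uchi automaton
that guesses the truth values of the atomic constraints and verifies them $d$ steps
later. It has exponentially many states. The usual translation \cite{KVW} now gives
an alternating parity automaton of exponential size that accepts the named instances
on which $\varphi$ holds. Make it nondeterministic and intersect it with the test of
Theorem~\ref{thm:test}. The result has doubly exponentially many states and an
acceptance condition with exponentially many Streett pairs. Its emptiness is
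decidable in doubly exponential time. If $\varphi$ is satisfiable over $\Gamma$, the
automaton is nonempty by (a). If it is nonempty, it accepts a regular tree, and
$\varphi$ is satisfiable over $\Gamma$ by (b).

For $\LTL$ we use instances whose nonempty bags lie on the leftmost branch. On these,
the test is a word automaton with states of polynomial length, and so is its product
with the automaton of the formula. An accepting lasso can be found in polynomial
space, and it describes a regular instance. The lower bounds hold already without
constraints \cite{VS,SC}. \qed
\end{proof}

\section{Tests and Substitution}\label{sec:subst}

Our induction needs solutions in regular orders, and it needs to combine finitely
many solutions in a single order.

\begin{definition}
A \emph{cover} is a pair $(\A,\U)$ of a test and a nonempty set of regular terms such
that
\begin{itemize}
\item any two members of $\U$ embed into a common member of $\U$, and
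\item every regular instance accepted by $\A$ has a solution in a member of $\U$.
\end{itemize}
It \emph{covers} a term $t$ if $\A$ accepts every instance that has a solution in $t$.

A set $L$ of terms is \emph{tame} if there are finitely many covers $(\A,\U)$ with
$\U\subseteq L$ such that each member of $L$ is covered by one of them. It is
\emph{robust} if $\pi^{-1}(L)$ is tame for every map $\pi$ from a finite set of
colours to the colours of $L$. Here $\pi^{-1}(L)$ is the set of terms whose
recolouring by $\pi$ belongs to $L$.
\end{definition}

Robust sets are closed under finite unions and under the operations $\pi^{-1}$. A
finite set of finite terms is robust, since a test can guess a solution in a fixed
finite order.

Some colours will serve as \emph{variables}. A leaf labelled by a variable is a
\emph{hole}. Whenever we substitute terms for holes, we assume that no term involved
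consists of a single hole, and that one of the following holds:
\begin{itemize}
\item[(L)] all terms involved are linear, or
\item[(H)] in all terms involved, the parent of every hole is labelled by $\fg$.
\end{itemize}
These assumptions are preserved by substitution. In both cases, substituting $t$ for a
hole $x$ replaces the element $x$ of the value by a module $\val(t)$, which relates
to the other elements as $x$ did.

\begin{lemma}\label{lem:subst}
Let $(\A,\U)$ be a cover, and let $(\A_X,\U_X)$ be a cover for every $X$ in a set $Z$
of variables. Then there is a cover with the set of terms
\[
\{\,U[X\mapsto U_X]_{X\in Z} \mid U\in\U,\ U_X\in\U_X\,\}
\]
that covers every term obtained from a term covered by $(\A,\U)$ by replacing each
$X$-hole, $X\in Z$, with some term covered by $(\A_X,\U_X)$.
\end{lemma}

\begin{proof}
The test guesses in every bag some disjoint nonempty modules, called \emph{blocks},
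and marks each with a variable from $Z$. Adjacent nodes must agree on the blocks and
marks of their shared vertices. Vertices outside the blocks must have colours outside
$Z$. Contracting each block to one element, coloured by its mark, gives an outer
instance. Link blocks at adjacent nodes if they share a vertex. Each connected
component of blocks is an inner instance. The test checks that $\A$ accepts the outer
instance and that $\A_X$ accepts all inner instances with mark $X$.

Given a solution in a substituted term, take the preimages of the inserted subterms as
blocks. Then all checks succeed. Conversely, a regular annotation gives a regular outer
instance and finitely many different inner instances, all regular. So the outer
instance has a solution in some $U\in\U$, and all inner instances with mark $X$ have
solutions in a single $U_X\in\U_X$. Together they form a solution in
$U[X\mapsto U_X]_{X\in Z}$. Finally, embeddings between the constituents of two such
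terms induce an embedding between the terms. \qed
\end{proof}

Let $L[X\mapsto L']$ be the set of terms obtained from a member of $L$ by replacing the
$X$-holes, independently of each other, with members of $L'$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[(a)]
\item If $L$ and $L'$ are robust, then so is $L[X\mapsto L']$.
\item If $L$ is a robust set of linear terms and $Z$ is a set of colours, then replacing
  every leaf $c\in Z$ by $\fg(c)$ gives a robust set.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the inverse image of the result under a recolouring is obtained by the
same operation from inverse images of the arguments. So it suffices to prove tameness.

For (a), let $L'$ be tame by $m$ covers. Split $X$ into fresh variables
$X_1,\dots,X_m$. The corresponding inverse image of $L$ is tame. Apply
Lemma~\ref{lem:subst} to each of its covers, using the $j$-th cover of $L'$ for $X_j$.

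For (b), the new value arises from the old linear order by making every element with a
colour in $Z$ incomparable to all later elements. This operation preserves embeddings.
The new tests guess linear orders on the bags that agree on shared vertices and from
which the bags arise in this way. They then run the old tests. \qed
\end{proof}

\section{Greatest Fixed Points}\label{sec:nu}

Fix a variable $X$. In this section and the next, holes are the leaves labelled by $X$.
An \emph{unfolding} of a set $L$ is obtained from a member of $L$ by repeatedly replacing
holes with members of $L$, possibly infinitely often. The inserted copies, including the
first term, are its \emph{pieces}. They form a rooted tree. An unfolding is
\emph{complete} if no hole remains, and \emph{well-founded} if its tree of pieces has no
infinite branch. Let $\nu X.L$ be the set of complete unfoldings, and $\mu X.L$ the set of
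complete well-founded unfoldings.

For a term $U$, let $U^1=U$ and $U^{n+1}=U[X\mapsto U^n]$, and let $U^\infty$ be the
complete unfolding of $\{U\}$. These terms are regular if $U$ is. The elements of
$U^\infty$ are the words $h_1\cdots h_rc$, where the $h_i$ are holes of $U$ and $c$ is an
element of $U$ that is not a hole. Two such words are related as their first differing
letters are related in $U$.

\emph{In Sections~\ref{sec:nu} and~\ref{sec:mu} we assume that $(\A,\U)$ covers every
member of $L$ and that every $U\in\U$ has a hole.} An embedding of $U$ into $V$ induces
embeddings of $U^n$ into $V^n$ and of $U^\infty$ into $V^\infty$. Moreover, $U^n$ embeds
into $U^{n+1}$: send each hole to a hole of the copy that replaces it. So the sets of
terms in Propositions~\ref{prop:nu} and~\ref{prop:mu} satisfy the first condition in the
definition of a cover.

\subsection{Nestings and Regions}

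A \emph{nesting} of an instance selects in each bag $B_v$ a family of nonempty modules,
called \emph{cones}, such that
\begin{itemize}
\item any two cones are disjoint or comparable by inclusion,
\item $B_v$ is a cone unless it is empty, and
\item for every child $w$ of $v$, the cones at $v$ and the cones at $w$ have the same
  nonempty intersections with $B_v\cap B_w$.
\end{itemize}
There are at most $2|B_v|$ cones at $v$, so a nesting is an annotation.

For every nonempty $S\subseteq B_v\cap B_w$, we identify the least cone containing $S$ at
$v$ with the least cone containing $S$ at $w$. By the third condition this is a partial
bijection that preserves inclusion in both directions. The cones at $w$ that arise in
this way are \emph{old}, and all others are \emph{new}. The classes of identified cones
are the \emph{regions}. A region $R$ is \emph{present} at a connected set of nodes. The top
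one is its \emph{birth node} $b(R)$. We say that $R$ is \emph{above} $R'$, written
$R\sqsupset R'$, if the cone of $R$ properly contains that of $R'$ at some node. This then
holds at all nodes where both are present.

The \emph{parts} of a cone are its maximal proper subcones and its remaining elements. The
latter are its \emph{points}. Contract each subcone part to one element of colour $X$. The
resulting bags of a region $R$ form an instance $\bar R$, in which parts at adjacent nodes
are identified if they share a vertex.

Suppose that the cone of $R$ at $b(R)$ has vertices shared with the parent node. Since the
cone is new, they all lie in one subcone part. The corresponding vertex of $\bar R$ is the
\emph{entry} of $R$. Similarly, suppose that $R$ is present at $v$ but not at its child $w$,
and that its cone meets $B_w$. Then these shared vertices lie in one subcone part, which
gives a vertex $P$ of $\bar R$. We call $w$ an \emph{exit of $R$ at $P$}.

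A solution in an unfolding of $L$ induces a nesting. Its cones are the nonempty preimages of
the subterms rooted at pieces. To a cone we assign the deepest piece whose subterm contains
the image of the cone. This piece is the same for all cones of a region $R$, and we denote
it by $\rho(R)$. The instance $\bar R$ has an obvious solution in $\rho(R)$, so $\A$ accepts
it. If $R\sqsupset R'$, then $\rho(R)$ is a proper ancestor of $\rho(R')$.

\begin{lemma}\label{lem:chord}
In any nesting, if $R_0\sqsupset\dots\sqsupset R_m$ with $m\ge1$, and $R_0$ and $R_m$ are
present at a common node, then $R_0\sqsupset R_m$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $m\ge2$, and choose $R_i$ with a birth node of maximal depth.
Its two neighbours in the cyclic sequence $R_0,\dots,R_m$ are present at $b(R_i)$. If
$0<i<m$, then $R_{i-1}\sqsupset R_{i+1}$, and we can shorten the chain. If $i=0$, then
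$R_1\sqsupset R_m$ by induction, and all of $R_0,R_1,R_m$ are present at $b(R_0)$. Hence
$R_0\sqsupset R_m$. The case $i=m$ is symmetric. \qed
\end{proof}

In particular, the regions of a chain are distinct. The \emph{height} $\lambda(R)$ is the
supremum of all $m$ for which there is a chain $R_0\sqsupset\dots\sqsupset R_m=R$.

Let $v_0v_1\cdots$ be an infinite downward path, and let $R_i$ be a region present at $v_i$
and $v_{i+1}$. The sequence $(R_i)$ is a \emph{rising trail} if $R_{i+1}\sqsupseteq R_i$ for
all $i$, with infinitely many strict steps. \emph{Falling trails} are defined dually. A
falling trail is \emph{bounded} if all $R_i$ are above one region that is present at all
$v_i$. Each kind of trail is found by a detector that follows one or two cones.

\begin{lemma}\label{lem:height}
Consider a regular instance with a regular nesting.
\begin{enumerate}[(a)]
\item If there is no rising trail and no bounded falling trail, all heights are finite.
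\item If there is no rising trail and no falling trail, the heights are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the width and take a long chain $c_0$. We construct a path $v_0v_1\cdots$ from the
root and intervals $c_0\supseteq c_1\supseteq\cdots$ of the chain. All regions of $c_i$ will be
born in the subtree at $v_i$. The regions $a_i$ and $z_i$ that precede and follow $c_i$ in the
chain, if they exist, will be present at $v_i$.

Delete from $c_i$ the at most $2k$ regions present at $v_i$, and let $c_{i+1}$ be a longest
remaining interval. Stop if nothing remains. Consecutive regions are present at a common
node, so $c_{i+1}$ lies in the subtree at one child $v_{i+1}$ of $v_i$. The regions $a_{i+1}$
and $z_{i+1}$ are present at $v_i$ and somewhere in this subtree, hence at $v_{i+1}$. By
Lemma~\ref{lem:chord} we have $a_i\sqsupseteq a_{i+1}$, $z_{i+1}\sqsupseteq z_i$ and
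$a_i\sqsupset z_i$, whenever these regions exist. Once $a_i$ or $z_i$ exists, it exists at all
later steps. If a step deletes a region, then $a_i$ or $z_i$ changes.

Every region is eventually deleted or discarded, and one step shortens the interval only by a
bounded factor. So the number of deleting steps tends to infinity with the length of $c_0$. By
regularity we find $i<j$, with a deleting step between them, such that the subtrees at $v_i$
and $v_j$ are equal and $(a_i,z_i)$ and $(a_j,z_j)$ are given by the same cones, where
nonexistence is also required to agree. Repeat the path from $v_i$ to $v_j$ forever. If $z$
changes on this path we obtain a rising trail. Otherwise $a$ changes, and we obtain a falling
trail. This proves (b).

For (a), take long chains that end in a fixed region $R$, and choose $i$ larger than the depth
of $b(R)$. Then $R\notin c_i$, so $z_i$ exists. If $z$ does not change, it bounds the falling
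trail. \qed
\end{proof}

\subsection{Complete Unfoldings}

\begin{proposition}\label{prop:nu}
There is a cover with the set of terms $\{U^\infty\mid U\in\U\}$ that covers every complete
unfolding of $L$.
\end{proposition}

\begin{proof}
The test checks that no vertex has colour $X$ and guesses a nesting. It checks that $\A$
accepts every $\bar R$, and that there is no rising trail and no bounded falling trail. The
nesting induced by a solution in a complete unfolding passes these checks, because every piece
has finitely many ancestors.

Now take a regular instance with a regular nesting that passes the checks. Put two regions into
the same class if they have the same annotated subtree and the same cone at their birth nodes.
Number the classes $0,\dots,m-1$, and let $\beta(R)$ be the class of $R$. Choose $U\in\U$ and, for
every class, a solution of $\bar R$ in $U$. We write $g(P)$ for the image of a part $P$ under the
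solution for its region. For $p\in\N$, let $e_p$ be the image of the entry for the class
$p\bmod m$, or an arbitrary hole of $U$ if this class has no entry. By Lemma~\ref{lem:height} the
number $\ell(R)=m\lambda(R)+\beta(R)$ is finite, and $R\sqsupset R'$ implies $\ell(R)<\ell(R')$.

A \emph{$p$-block} is a word of holes in which $e_p$ occurs exactly once, at the end. We assign to
every region $R$ a word $\alpha(R)$ such that
\begin{enumerate}[(i)]
\item $\alpha(R)e_{\ell(R)}$ is the concatenation of a $0$-block, a $1$-block, and so on up to an
  $\ell(R)$-block;
\item if a cone of $R'$ lies within the part $P$ of a cone of $R$, then $\alpha(R)g(P)$ is a prefix
  of $\alpha(R')$.
\end{enumerate}
We go down the tree and treat the new cones of each bag from the outside in. Let $R$ be the next
region.

Suppose that $R$ has an entry. Let $R'$ be the least cone containing the shared vertices of $R$. It
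is old, it lies in the entry part, and it contains all old cones inside $R$. Let $\alpha(R)$ be the
prefix of $\alpha(R')$ that precedes the last letter of its $\ell(R)$-block. This letter is
$e_{\ell(R)}$, the image of the entry. So (i) holds, and (ii) holds for $R$ and the old cones inside
it. If $R_0$ is a larger cone and $P$ is its part containing $R$, then $\alpha(R_0)g(P)$ is a prefix
of $\alpha(R')$ that ends within the $\ell(R_0)$-block. Hence it is a prefix of $\alpha(R)$.

If $R$ has no entry, it contains no old cone. Start with $\alpha(R_0)g(R)$, where $R_0$ is the next
larger cone, or with the empty word if there is none. Append letters $e_p$ until (i) holds.

Map a vertex $x$ to $\alpha(R)g(x)$, where $R$ is the region of which $x$ is a point. Two vertices of
a bag lie in different parts $P,P'$ of the least cone $R$ that contains both. By (ii), their images
begin with $\alpha(R)g(P)$ and $\alpha(R)g(P')$. So we have a solution in $U^\infty$. \qed
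\end{proof}

\section{Least Fixed Points}\label{sec:mu}

This section proves the following statement.

\begin{proposition}\label{prop:mu}
There is a cover with the set of terms $\{U^n\mid U\in\U,\ n\ge1\}$ that covers every well-founded
unfolding of $L$.
\end{proposition}

It is not enough to exclude trails. An instance can contain an infinite sequence of regions, each
entered through an exit of the previous one, no two of which are present at a common node. To keep
the unfolding well-founded, infinitely many of them must be placed into the same piece. The nesting
does not show whether this is possible. We decide it by a game in which regions are glued together at
single holes. Because the interface is a single hole, the game does not depend on the width.

\subsection{The Test}

A \emph{thread} $Y$ of a nesting starts at some node $u$ with a cone $Y_u$. Whenever $v$ belongs to
$Y$ and $w$ is a child of $v$ with $Y_v\cap B_w\neq\emptyset$, the node $w$ also belongs to $Y$ and
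carries a cone $Y_w$ with
\[
Y_w\cap B_v=Y_v\cap B_w .
\]
No other nodes belong to $Y$. A thread is itself an instance, with the bags $Y_v$. A region is
\emph{outermost} in $Y$ if it is born at a node of $Y$ other than $u$, and its cone is $Y_v$ at every
node $v$ where it is present. Such a region has an entry. One of its exits $w$ is \emph{live} in $Y$
if some outermost region is born at $w$ or below $w$.

Let $Q_1$ be the set of states of $\A$ for the bag that consists of one element of colour $X$. A state
of $\A$ is \emph{productive} if it starts an accepting run on some instance.

For a region $R$ with an entry, we extend $\bar R$ to a tree $R^+$ with leaves. We add a new root whose
bag contains only the entry. Its left child is $b(R)$, and its right child is a leaf with the empty bag.
If $R$ is present at a node but not at its child $w$, then $w$ becomes a leaf. The bag of this leaf is
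$\{P\}$ if $w$ is an exit at $P$, and it is empty otherwise.

A \emph{certificate} for $R$ and $q\in Q_1$ is a run of $\A$ on $R^+$ that starts in $q$, is accepting
on all infinite branches, and has productive states at the leaves. Its \emph{outcome} at an exit is the
pair $(p,q')$, where $q'\in Q_1$ is the state at the exit and $p$ is the least priority on the path to
it. An \emph{offer} is a pair $(q,E)$, where $q\in Q_1$ and $E$ is a set of pairs $(p,q')$ with
$q'\in Q_1$ and $p$ at most the priority of $q$.

A triple $(q,p,q')$ is a \emph{drift} if there is a path of zero or more transitions of $\A$ from $q$ to
$q'$ such that all states on the path are in $Q_1$, the single vertex is shared along the path, all
states branching off are productive, and $p$ is the least priority on the path. There are finitely many
offers and drifts, independently of the width.

A set $\Off$ of offers defines a finite parity game on $Q_1$. In position $q$, Eve chooses a drift
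$(q,p,q')$ and an offer $(q',E)\in\Off$. Adam chooses $(p',q'')\in E$, and the play continues in $q''$.
A player who cannot move loses. Eve wins an infinite play if the sequence of all numbers $p,p'$
satisfies the parity condition. We call $\Off$ \emph{viable} if Eve wins from some initial state of $\A$
in $Q_1$.

The test for Proposition~\ref{prop:mu} guesses a nesting. For every region $R$ with an entry, it also
guesses a subset of $Q_1$ and a certificate for each $q$ in this subset. For a thread $Y$, let $\Off(Y)$
consist of the offers
\[
\bigl(q,\ \{\text{outcomes of the certificate at the live exits of } R\}\bigr)
\]
for all outermost regions $R$ of $Y$ and all guessed certificates for $R$ and $q$. The test checks:
\begin{enumerate}[(T1)]
\item $\A$ accepts $\bar R$ for every region $R$, and the certificates are correct.
\item There is no rising trail and no falling trail.
\item If a thread $Y$ has an outermost region, then $\Off(Y)$ is viable.
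\end{enumerate}

Lemma~\ref{lem:detector} applies. The annotation stores the runs, the running minima of their priorities,
and the outcomes. The productive states needed at the leaves form a fixed finite table. For (T3), a
detector guesses $Y$ and marks each node $v$ of $Y$ with the following information:
\begin{itemize}
\item whether $Y_v$ is new, and for which $q$ its region has a certificate;
\item for each child $w$, whether $w$ belongs to $Y$, whether the region of $Y_v$ is present at $w$, and
  whether it has the cone $Y_w$ there;
\item the outcomes at those children that are exits of this region.
\end{itemize}
The marks range over a finite set that does not depend on the width, and a violation of (T3) is a fixed
$\MSO$-property of the marked tree. So the detector is the product of a fixed parity automaton with the
choice of $Y_v$. It has $O(|B_v|+1)$ states at $v$.

\subsection{Solvable Instances Are Accepted}

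\begin{lemma}\label{lem:complete}
The test accepts every instance that has a solution in a well-founded unfolding of $L$.
\end{lemma}

\begin{proof}
Take the nesting induced by the solution. Then $\A$ accepts every $\bar R$, and (T2) holds by
well-foundedness.

\emph{Choice of the certificates.} For each hole $h$ of each piece $\rho$, take an infinite path $J_h$
all of whose bags consist of one shared vertex of colour $X$. Attach to it, as side children, the roots of
the trees $R^+$ for all regions $R$ with $\rho(R)=\rho$ whose entry is mapped to $h$, again sharing this
vertex. There are countably many such regions. Identify each exit of $R^+$ at a vertex mapped to $h'$ with
the first node of $J_{h'}$. Fill all remaining places with the empty instance.

We obtain a graph. Its unravelling from the first node of $J_h$ is an instance with a solution in $\rho$,
so $\A$ accepts it. Fix a positional strategy $\sigma$ for the acceptance game of $\A$ on this graph that
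wins from all winning positions. Whenever $q\in Q_1$ is winning at the root of $R^+$, we take the run given
by $\sigma$ as the certificate for $R$ and $q$. This gives (T1).

\emph{Proof of (T3).} Let $Y$ be a thread with an outermost region. Write $\rho(v)$ for the piece of $Y_v$.
Cones at adjacent nodes of $Y$ share a vertex, so their pieces are comparable in the tree of pieces. Hence,
among the pieces $\rho(v')$ with $v'$ at or below $v$ in $Y$, one is an ancestor of all the others. Call it
$\rho^*(v)$. By well-foundedness we can choose an outermost region $P$ such that $\rho=\rho^*(b(P))$ has no
proper descendant of the form $\rho^*(b(P'))$ with $P'$ outermost. From now on we only consider nodes of $Y$
at or below $b(P)$.

If $\rho(v)=\rho$, then the region $R$ of $Y_v$ is outermost. Indeed, suppose that $R$ is also present at a
neighbour $w$ of $v$. Then $w$ is not the parent of $b(P)$, since $P$ is new at $b(P)$. By the definition of
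a thread, $Y_w$ contains the vertices that $Y_v$ shares with $w$, so it contains the cone of $R$ at $w$. It
cannot be larger, because $\rho(w)$ would then be a proper ancestor of $\rho$. By induction, the cone of $R$ is
the cone of $Y$ wherever $R$ is present.

Now let $R$ be outermost with $\rho(R)=\rho$, and let $w$ be a live exit of $R$ at a vertex mapped to the hole
$h$ of $\rho$. Some outermost $P'$ is born at or below $w$, and $\rho^*(b(P'))=\rho$ by the choice of $P$. So
some path from $w$ reaches a node with piece $\rho$. The first such node is the birth node of an outermost
region $R'$ with $\rho(R')=\rho$. The earlier cones on the path have pieces strictly below $\rho$, and
consecutive cones overlap. Hence they are all mapped into the subterm that replaces $h$. Therefore the entry of
$R'$ is mapped to $h$, and $R'^+$ is attached to $J_h$.

Eve now plays as follows. She starts with any outermost $R$ with $\rho(R)=\rho$, and with an initial state that
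is winning at the first node of the path $J_h$ to which $R^+$ is attached. She follows $\sigma$ along $J_h$ to
the root of $R^+$. This is a drift to some state $q'$, and she chooses the offer of the certificate for $R$ and
$q'$. Adam's answer is the outcome at a live exit of $R$. This exit is the first node of a path $J_{h'}$, and Eve
continues with the region $R'$ from the previous paragraph. She can always move. An infinite play corresponds to
a play consistent with $\sigma$, so she wins it. \qed
\end{proof}

\subsection{Accepted Regular Instances Are Solvable}

Fix a regular instance with a regular annotation that satisfies (T1)--(T3). By Lemma~\ref{lem:height} the heights
are bounded. We define the \emph{type} of a region $R$ by induction on its height. It consists of the annotated
subtree at $b(R)$, the cone of $R$ at $b(R)$, and the list of the types of all larger cones at $b(R)$. By the same
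induction there are finitely many types. The types at a node are determined by its subtree and the types at its
parent, so the labelling by types is regular.

Let $R$ and $R'$ have the same type. We identify the subtrees at their birth nodes, and thereby $\bar R$ with
$\bar R'$. Call a cone in this subtree \emph{matched} if it has the same type in both copies.

\begin{lemma}\label{lem:match}
\begin{enumerate}[(a)]
\item Wherever $R$ is present, its cone and all larger cones are matched.
\item Let $P$ be a vertex of $\bar R$ that is given by subcone parts and is not the entry. Let $Y$ be a thread that
  starts with the first cone of $P$. Then every cone at a node $v$ of $Y$ that is comparable with $Y_v$ is matched.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of types, a new cone is matched if all larger cones are matched.

Part (a) holds at $b(R)$ by assumption. At a later node, an old cone that contains the cone of $R$ also contains it
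at the parent node, so it is matched by induction. The new cones are then matched from the outside in.

For (b), the first cone of $P$ has no vertex shared with the parent node. So this cone and all cones inside it are
new, and the larger cones are matched by (a). Now let $w$ be a child of $v$ in $Y$. An old cone at $w$ that is
comparable with $Y_w$ contains a vertex of $Y_w\cap B_v\subseteq Y_v$. Hence it is comparable with $Y_v$ at $v$, and
it is matched. Again the new cones follow from the outside in. \qed
\end{proof}

Call a set $\Phi$ of types \emph{closed} if, together with the type of a region, it contains the types of all regions
above it. Consider in every bag the maximal cones whose type is not in $\Phi$, and link such cones at adjacent nodes if
they share a vertex. The connected components are called \emph{$\Phi$-threads}. They are threads, because two shared
vertices lie in the same such cone iff the type of the least cone containing both is not in $\Phi$, and this least cone
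is the same region at both nodes. They are regular, and their first cones have no vertices shared with the parent node.

A type $\tau\notin\Phi$ is \emph{free} if all regions above a region of type $\tau$ have their types in $\Phi$. By
Lemma~\ref{lem:match}(a) this does not depend on the region. If $\tau$ is free, then $\Phi\cup\{\tau\}$ is closed. A free
type exists unless $\Phi$ contains all types. The outermost regions of a $\Phi$-thread are exactly its regions that have a
free type and an entry.

\begin{lemma}\label{lem:live}
Let $R$ and $R'$ be outermost regions of the same type in $\Phi$-threads $Y$ and $Y'$. An exit of $R$ at a vertex $P$ other
than the entry is live in $Y$ iff the corresponding exit of $R'$ is live in $Y'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:match}(b) to the thread that consists of the cones of $P$ and of the cones of $Y$ at and below the exits
at $P$. Below such an exit, the cones of $Y$ and all larger cones are matched. So the corresponding cones are those of $Y'$,
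and they have the same types. The exit is live iff one of these cones is new and has a free type. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
For every closed $\Phi$ there are $U\in\U$ and $n\geq1$ such that every $\Phi$-thread has a solution in $U^n$.
\end{lemma}

\begin{proof}
We use downward induction on $\Phi$. If $\Phi$ contains all types, there are no $\Phi$-threads. Otherwise choose $U$ and $n$
that work for $\Phi\cup\{\tau\}$ for all free $\tau$. We may later replace $U$ by a member of $\U$ into which it embeds.

Let $Y$ be a $\Phi$-thread. We will \emph{split} some of its regions of free type. The \emph{cells} at a node $v$ of $Y$ are the
subcone parts of $Y_v$ if the region of $Y_v$ is split. Otherwise $Y_v$ is the only cell at $v$. Link cells at adjacent nodes if
they share a vertex, and call the connected components \emph{families}. Each family is a thread. Each vertex of $Y$ is either a
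point of a split region or belongs to exactly one family. We will ensure:
\begin{enumerate}[(A)]
\item There is a map $g$ from the vertices of $Y$ to $U$ that sends each family to a single hole and induces a solution of
  $\bar R$ for every split region $R$.
\item For each family there is a free type $\tau$ such that none of its cells has type $\tau$.
\end{enumerate}
This suffices. By (B), each family lies within a $(\Phi\cup\{\tau\})$-thread, so it has a solution $s$ in $U^n$. Map a vertex $x$
of the family to the element $s(x)$ of the copy of $U^n$ that replaces the hole $g(x)$. Map a point $x$ of a split region to
$g(x)$, or, if $g(x)$ is a hole, to some hole of the copy of $U^n$ that replaces it. By (A), this is a solution in $U^{n+1}$.

\medskip\noindent\emph{Case 1: some free type $\tau$ has no entry.} A region of type $\tau$ in $Y$ must be born at the first node of
$Y$. We split this region $R$ if it exists, and no other. Then (B) holds. By (T1) we may assume that $\bar R$ has a solution in $U$.
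Extending it constantly along the families gives (A). If there is no such region, we map all of $Y$ to one hole.

\medskip\noindent\emph{Case 2: all free types have an entry.} Fix a $\Phi$-thread $Y^*$ that contains a region of free type. By
(T3), Eve has a positional strategy for $\Off(Y^*)$ that wins from an initial state $q_0$. For every position $q$ that it can reach,
it gives a drift from $q$ to some $q'$ and an offer. Choose an outermost region $R_q$ of $Y^*$ whose certificate for $q'$ yields this
offer.

We build an instance $J$ together with a run of $\A$, starting in $q_0$. From a state $q$ we follow the path that witnesses the
drift, and then we continue with a copy of $R_q^+$ and its certificate. At every live exit we repeat the construction from the state
reached there. All other leaves, and all nodes that branch off the drift, have productive states. There we attach a fixed regular
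instance that is accepted from the respective state.

The instance $J$ is regular, because it is assembled from finitely many regular trees, whose live exits and leaf states form regular
labellings. The run is accepting: a branch either stays in one of these trees eventually, or it corresponds to a play won by Eve. So
we may assume that $J$ has a solution in $U$.

Let $H$ be the set of holes of $U$ that are images of entries of the copies of the trees $R_q^+$. For each $h\in H$ choose one such
copy. This gives an outermost region $R_h$ of $Y^*$, of a free type $\tau_h$, and a solution $g_h$ of $\bar R_h$ in $U$ such that
\begin{equation}\label{eq:H}
g_h \text{ maps the entry to } h, \text{ and it maps the vertex at each live exit into } H.
\end{equation}
The second property holds because the vertex at a live exit is the entry of the next copy in $J$.

We now define the split regions of an arbitrary $\Phi$-thread $Y$ and the map $g$, from the top down. The first cone of $Y$ is a cell,
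and we map it to any hole in $H$. Let $w$ be a later node of $Y$ at which no split region continues from the parent. Then the vertices
that $Y_w$ shares with the parent lie in one cell there, which has been mapped to some hole $h$.
\begin{itemize}
\item If $h\in H$ and $Y_w$ is new and has type $\tau_h$, we split its region $R$. We define $g$ on all its cones by $g_h$, using the
  identification of $\bar R$ with $\bar R_h$. By \eqref{eq:H} this agrees with the values on the shared vertices.
\item Otherwise $Y_w$ is a cell, and we map it to $h$.
\end{itemize}
This gives (A). For (B), consider a family that is mapped to the hole $h$.

Let $h\in H$, and suppose that a cell of the family has type $\tau_h$. Its region is outermost in $Y$ and is not split. So all its
cones are cells of this family, including the one at its birth node. But there the first rule would have split it. Hence the family
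avoids $\tau_h$.

Let $h\notin H$. The first cell of the family has no vertices shared with the parent node, and it is not the first cone of $Y$. So it
is a part of a region $R$ that was split using some $g_{h'}$, and it gives a vertex $P$ of $\bar R$ other than the entry, with
$g_{h'}(P)=h$. The first rule never applies with $h$. So the family consists of the cones of $P$ and of all cones of $Y$ at and below
the exits at $P$. If one of its cells had a free type, one of these exits would be live in $Y$. By Lemma~\ref{lem:live} the
corresponding exit of $R_{h'}$ would be live in $Y^*$, and \eqref{eq:H} would give $h\in H$. Hence the family avoids all free types.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:mu}]
The $\emptyset$-threads are the connected components of the instance. By Lemma~\ref{lem:sound}, an accepted regular instance therefore
has a solution in some $U^n$. Lemma~\ref{lem:complete} gives the covering property. \qed
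\end{proof}

\section{Regular Sets of Terms}\label{sec:regular}

Propositions~\ref{prop:nu} and~\ref{prop:mu} assume a single cover. We first remove this assumption.

\begin{lemma}\label{lem:fix}
If $L$ is robust, then so are $\nu X.L$ and $\mu X.L$.
\end{lemma}

\begin{proof}
Recolouring commutes with both operations if we leave $X$ unchanged, so it suffices to prove tameness. Let $L$ be tame by the covers
$(\A_j,\U_j)$, $1\le j\le m$. The set $L_0$ of members without a hole is an inverse image of $L$, so it is tame as well.

Suppose first that some member of $L$ has two holes. They form a finite instance with a solution in this member. Hence some regular
$W\in L$ has two holes. By substituting $W$ into itself we get a regular well-founded unfolding $W'$ with more than $m$ holes. Fix $m$ of
them. Let $\U$ consist of all terms obtained by inserting a member of $\U_j$ into the $j$-th of these holes, for every $j$. Let $\A$ be the
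union of the $\A_j$. Then $(\A,\U)$ is a cover, it covers all members of $L$, and its terms are well-founded unfoldings of $L$ with a hole.
Proposition~\ref{prop:nu} shows that $\nu X.L$ is tame. If $\mu X.L$ is nonempty, then so is $L_0$, which therefore contains a regular term
$W_0$. Take the cover from Proposition~\ref{prop:mu}, restrict its test to instances without the colour $X$, and fill the holes of its terms
with $W_0$. This shows that $\mu X.L$ is tame.

Now suppose that every member of $L$ has at most one hole, and let $L_1=L\setminus L_0$. We may assume $L_1\ne\emptyset$. If $(\A_j,\U_j)$
covers a member of $L_1$, then some term in $\U_j$ has a hole, and every term in $\U_j$ embeds into one with a hole. Keep only these covers,
say for $j\le r$, and only their terms with a hole. Let $\A$ be the union of their tests, and let
\[
\U=\{\,U_1[X\mapsto U_2[X\mapsto\cdots U_r]] \mid U_j\in\U_j\,\}.
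\]
Each $U_j$ embeds into this composite term. So $(\A,\U)$ is a cover for all members of $L_1$, and its terms are unfoldings of $L_1$ with one
hole.

A member of $\mu X.L$ lies in $L_0$, or it is a well-founded unfolding of $L_1$ whose only hole is replaced by a member of $L_0$. Terms of the
second kind are covered by Proposition~\ref{prop:mu} and Lemma~\ref{lem:subst}, applied once for each cover of $L_0$. The remaining members of
$\nu X.L$ are the complete unfoldings of $L_1$, which are covered by Proposition~\ref{prop:nu}. \qed
\end{proof}

We pass to parity conditions by the usual elimination of variables \cite{Niw}. A \emph{system} consists of a finite set $Z$ of variables with
priorities and a set $L_z$ of terms for each $z\in Z$, all subject to (L) or all subject to (H). Let $[z]$ be the set of terms obtained from a
member of $L_z$ by repeatedly replacing every $y$-hole with a member of $L_y$, for all $y\in Z$, such that every infinite sequence of nested
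replacements satisfies the parity condition.

\begin{lemma}\label{lem:system}
If all $L_z$ are robust, then all $[z]$ are robust.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. Let $y$ have the largest priority. Let $K=\nu y.L_y$ if this priority is even, and $K=\mu y.L_y$ otherwise. The system
with the sets $L_z[y\mapsto K]$ for $z\neq y$ defines the same sets $[z]$. Indeed, if infinitely many variables in a sequence differ from $y$,
then deleting the occurrences of $y$ does not change the least recurring priority. The sequences that are eventually constant $y$ are handled by
the choice of $K$. Finally, $[y]$ arises from $K$ by substituting $[z]$ for each $z\ne y$. Now apply Lemmas~\ref{lem:fix} and~\ref{lem:closure}(a).
\qed
\end{proof}

\begin{proposition}\label{prop:regular}
Every $\MSO$-definable set of terms is robust.
\end{proposition}

\begin{proof}
Take a nondeterministic parity automaton for the set. Suppose first that all terms in the set are linear. Use the states as variables. Let $L_q$
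contain $q'\bullet q''$ for every transition from $q$ to $(q',q'')$, and all leaves accepted in $q$. These are finite sets of finite terms, and
(L) holds. Our set is the union of the $[q]$ for initial $q$, so it is robust by Lemma~\ref{lem:system}.

In general, we cut a term at its $\fg$-nodes. Let $Z$ be the set of pairs $(q,p)$ of a state and a priority, and give $(q,p)$ the priority $p$. For
a linear term $t$ that may use $Z$ as additional colours, let $t^{\fg}$ arise by replacing every leaf $z\in Z$ with $\fg(z)$. Let $K_q$ be the set of
those $t$ for which the automaton has a run on $t^{\fg}$ from $q$ with the following properties. It is accepting on all infinite branches and at all
leaves not labelled from $Z$. It reaches each leaf $(q',p')$ in the state $q'$, and $p'$ is the least priority on the path to this leaf.

Each $K_q$ is an $\MSO$-definable set of linear terms, so it is robust by the first case. By Lemma~\ref{lem:closure}(b), the sets
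$L_{(q,p)}=\{t^{\fg}\mid t\in K_q\}$ are robust. They form a system that satisfies (H), and our set is the union of the $[(q,p)]$ for initial $q$.
Lemma~\ref{lem:system} applies again. \qed
\end{proof}

\section{Constraint $\ECTL$ over Arbitrary Classes}\label{sec:arbitrary}

\begin{proof}[of Theorem~\ref{thm:test}]
Call a regular order \emph{excluded} if it embeds into no member of $\Gamma$. By Theorem~\ref{thm:wqo} there are finitely many excluded orders
$T_1,\dots,T_r$ such that every excluded order contains a copy of one of them. Let
\[
L=\{\,t\mid \text{no } T_i \text{ embeds into } \val(t)\,\}.
\]
The order $\val(t)$ is $\MSO$-definable in $t$. So is finiteness of a set of nodes, by K\"onig's lemma. Hence Theorem~\ref{thm:courcelle} lets us
express in $\MSO$ that some set of leaves of $t$ induces a copy of $T_i$. Thus $L$ is $\MSO$-definable, and it is tame by
Proposition~\ref{prop:regular}. Let $\A$ be the union of the tests of its finitely many covers.

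Suppose that an instance has a solution in a member of $\Gamma$. The image of the solution is countable, so it is the value of a term $t$. No $T_i$
embeds into this image, so $t\in L$. Therefore $\A$ accepts the instance.

Conversely, a regular instance accepted by $\A$ has a solution in $\val(U)$ for a regular term $U\in L$. The regular order $\val(U)$ contains no $T_i$,
so it is not excluded. Hence it embeds into a member of $\Gamma$, and the instance has a solution there. \qed
\end{proof}

\section{Open Problems}

Our complexity bounds hold for each fixed class $\Gamma$, and the degrees of the polynomials in the exponents depend on $\Gamma$. We do not know the
complexity when an automaton for $\Gamma$ is part of the input. Theorem~\ref{thm:wqo} holds for all countable $N$-free partial orders, which suggests
that Theorem~\ref{thm:main} extends to arbitrary classes of such orders. Finally, our constraints do not compare the lengths of strings. The question of
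Kartzow and Weidner \cite{KW} on combining length comparisons with the prefix order and the lexicographic order is not answered by our results.

\end{document}
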